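\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathcal F}
\newcommand{\Hn}{\mathcal H^{n-1}}
\newcommand{\Ln}{\mathcal L^n}
\newcommand{\Ms}{M^{n\times n}_{sym}}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\wsto}{\rightharpoonup^*}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1:} \textit{#2.}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
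\numberwithin{equation}{section}

\title[Damage-driven fracture: a direct proof]{Damage-driven fracture with low-order potentials: a direct proof of the $\Gamma$-convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{bounded deformation, cohesive fracture, damage, $\Gamma$-convergence, recovery sequence}

\begin{document}

\begin{abstract}
We give a short proof of the $\Gamma$-convergence and compactness theorems of Caroccia and Van Goethem for damage energies with a low-order potential. Recovery sequences are built directly from an arbitrary bounded $SBD^2$ displacement, by one interpolation and one averaging, with no density theorem. The lower bound uses no blow-up and no compactness theorem in $SBD$ or $GSBD$. An example shows that a continuity property of the potential, used in the original proof but not listed among its hypotheses, cannot be omitted.
\end{abstract}

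\maketitle
\tableofcontents

\section{Introduction}

A crack in a linearly elastic body can be modeled by a thin layer in which a damage variable $v$ lowers the stiffness. Caroccia and Van Goethem \cite{CVG} studied the energies
\begin{equation}\label{eq:Fe}
\F_\e(u,v)=\int_\Om\Big[v\,\A e(u)\cdot e(u)+\frac{\psi(v)}{\e}+F(x,e(u),v)\Big]\dd x
\end{equation}
under the constraints $\alpha\e<v\le1$ and $|\nabla v|\le1/\e$. The potential $F$ has linear growth and may be negative; it describes, for instance, the pressure of a fluid inside the crack. Their main theorem identifies the $\Gamma$-limit as $\e\to0$, on bounded displacements, with
\begin{equation}\label{eq:Phi}
\begin{split}
\Phi(u)={}&\int_\Om\big[\A e(u)\cdot e(u)+F(x,e(u),1)\big]\dd x\\
&+\int_{J_u}\Big[a\sqrt{\A([u]\odot\nu)\cdot([u]\odot\nu)}+b+F_\infty(z,[u]\odot\nu)\Big]\dd\Hn(z),
\end{split}
\end{equation}
where $a=2\sqrt{\alpha\psi(0)}$, $b=2\int_0^1\psi$, and $F_\infty$ is the recession function of $F(x,\cdot,0)$.

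Approximations of this kind go back to Ambrosio and Tortorelli \cite{AT}. A limit with a term linear in the jump was obtained by Dal Maso and Iurlano \cite{DMI} for scalar $u$, and by Focardi and Iurlano \cite{FI} in linearized elasticity. Crismale \cite{Cr} later extended the upper bounds of \cite{FI,CVG} to unbounded displacements; see also \cite{CC}. For vector fields, these upper bounds all rest on density theorems. In \cite{CVG} one passes from $SBD^2$ to $SBV^2$ by Iurlano's theorem \cite{Iu}, which \cite{Cr} replaces by a stronger one. One then passes to polyhedral cracks by the theorem of Cortesani and Toader \cite{CT}, itself based on the regularity theory for the Mumford--Shah problem. Finally one builds a recovery sequence by hand and corrects it along the edges of the crack.

The aim of this paper is to do without this chain. We interpolate $u$ on a grid whose size is a small multiple of $\e$, and average the result along segments of length of order $\e$. Averaging along a segment turns a jump into a linear ramp, which is the optimal profile. The segment depends on the point, so the width of the ramp can follow the size of the jump, and a shift of the segment keeps it inside $\Om$. The crack is never regularized and $u$ needs no extension in $SBD^2$.

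The lower bound is shortened as well. One application of Fatou's lemma on lines gives $u\in SBD^2$, the sharp constant $b$, and the weak limit $e(u)$ of the strain in the undamaged region. By subtraction, the strain in the damaged region converges to the jump part of $Eu$, and Reshetnyak's theorem concludes. This replaces the selection of level sets, the compactness theorem, the perimeter inequality quoted from \cite{FI}, and the blow-up of \cite{CVG}.

Several of the ingredients are borrowed. Interpolation on a suitably translated grid is due, in $SBD$, to Chambolle \cite{Ch}, and its piecewise affine form to Conti, Focardi and Iurlano \cite{CFI}; Proposition \ref{prop:grid} is a variant of their first, rough approximation step. The closest earlier recovery sequence is that of Chambolle, Conti and Francfort \cite{CCF}, for a planar brittle model with non-interpenetration. They also avoid density, by damaging the material near a regular part of $J_u$ and near a few bad cubes, but they need a Korn--Poincar\'e inequality for functions with small jump set. Upper bounds by mollification with a kernel adapted to the point were introduced, for other singular perturbations, by Poliakovsky \cite{Po} and by Conti and De Lellis \cite{CDL}. The slicing follows the pattern of \cite{BCDM,FI}, and the homogeneous extension of a convex integrand is the device of Goffman and Serrin \cite{GS}. Our contribution is to combine these ideas so that they give the sharp cohesive energy directly.

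One point of the statement needs care. The hypotheses listed in \cite{CVG} only require $F(x,M,0)$ to be continuous in $x$ for each fixed $M$. Read literally, they do not suffice for the upper bound: Proposition \ref{prop:example} is a counterexample. The proof in \cite{CVG} also uses the upper semicontinuity of $F_\infty$ in $x$. We prove the upper bound under the weaker condition \eqref{eq:C}, and the lower bound and compactness under the listed hypotheses alone. All references to \cite{CVG} are to its arXiv version. We do not treat its Dirichlet problem, nor the unbounded displacements of \cite{Cr}.

\section{Notations and preliminaries}

Let $\Om\subset\R^n$ be open and bounded, with Lipschitz boundary. The space $BD(\Om)$ consists of the $u\in L^1(\Om;\R^n)$ whose symmetric distributional gradient $Eu$ is a finite measure. A point $z$ belongs to the jump set $J_u$ if there are $u^+\ne u^-$ and a unit vector $\nu$ such that $u(z+\e\,\cdot)$ converges in $L^1_{loc}$ to the function equal to $u^\pm$ on $\{\pm y\cdot\nu>0\}$. With $[u]=u^+-u^-$ and $M_u:=[u]\odot\nu$, one has
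\[
Eu=e(u)\Ln+M_u\,\Hn\llcorner J_u+E^cu .
\]
We write $u\in SBD^2(\Om)$ if $E^cu=0$, $e(u)\in L^2$ and $\Hn(J_u)<\infty$. We use the following classical facts.

\begin{itemize}
\item[(P1)] \emph{Rectifiability} \cite{ACDM}. Up to an $\Hn$-null set, $J_u$ is covered by countably many $C^1$ hypersurfaces, to which $\nu$ is normal $\Hn$-a.e. For $|\xi|=1$, a Borel set $E\subset J_u$ and a Borel function $\chi\ge0$, the area formula gives
\[
\int_{\xi^\perp}\sum_{t:\,y+t\xi\in E}\chi(y+t\xi)\dd y=\int_E\chi\,|\nu\cdot\xi|\dd\Hn .
\]
\item[(P2)] \emph{Slicing} \cite[Proposition 3.2, Theorem 4.5, Proposition 4.7]{ACDM}. Let $u\in BD(\Om)$, $|\xi|=1$ and $J_u^\xi=\{z\in J_u:[u]\cdot\xi\neq0\}$. For a.e.\ $y\in\xi^\perp$ the slice $u^\xi_y(t)=u(y+t\xi)\cdot\xi$ is of bounded variation, its absolutely continuous derivative is $e(u)(y+t\xi)\xi\cdot\xi$, and it jumps exactly when $y+t\xi\in J_u^\xi$. One has $E^cu=0$ if and only if, for every $\xi$, almost every slice is in $SBV$. For a.e.\ $\xi$, $\Hn(J_u\setminus J_u^\xi)=0$.
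\item[(P3)] \emph{Embedding and Poincar\'e inequality} \cite[Chapter II]{Te}. The embedding of $BD(\Om)$ in $L^1$ is compact. If $B$ is a ball of radius $r$ and $u\in BD(B)$, there is an affine map $q$ with $\int_B|u-q|\le c(n)\,r\,|Eu|(B)$.
\item[(P4)] \emph{Reshetnyak's theorem} \cite[Theorem 2.38]{AFP}. If $f:\Om\times\R^m\to[0,\infty]$ is lower semicontinuous, and convex and positively $1$-homogeneous in the second variable, then $\mu\mapsto\int_\Om f(x,\frac{\dd\mu}{\dd|\mu|})\dd|\mu|$ is sequentially weakly$^*$ lower semicontinuous on finite $\R^m$-valued measures.
\end{itemize}

\subsection{Settings of the problem}
Put $Q(M)=\A M\cdot M$, and assume $\kappa^{-1}|M|^2\le Q(M)\le\kappa|M|^2$ on the space $\Ms$ of symmetric matrices. Let $\psi:[0,1]\to[0,\infty)$ be continuous and decreasing, and vanish only at $1$; its convexity, assumed in \cite{CVG}, is not needed. Given $\alpha>0$, set
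\[
V_\e=\{v\in W^{1,\infty}(\Om):\ \alpha\e<v\le1,\ |\nabla v|\le1/\e\}.
\]
The functional $\F_\e$ is given by \eqref{eq:Fe} on $H^1(\Om;\R^n)\times V_\e$, and is $+\infty$ elsewhere.

\begin{assumption}\label{ass}
The Borel function $F:\R^n\times\Ms\times[0,1]\to\R$ is such that:
\begin{itemize}
\item[1)] $F(\cdot,M,0)$ is continuous for every $M$;
\item[2)] $F(x,\cdot,0)$ and $F(x,\cdot,1)$ are convex for every $x\in\Om$;
\item[3)] $-\sigma|M|\le F(x,M,s)\le\ell|M|$, with $\ell>0$ and $0<\sigma<2\sqrt{\alpha\psi(0)/\kappa}$;
\item[4)] $|F(x,M,s)-F(x,M,i)|\le\omega(|s-i|)|M|$ for $i=0,1$, where $\omega$ is bounded and nondecreasing and $\omega(0^+)=0$.
\end{itemize}
\end{assumption}

This is \cite[Assumption 2.1]{CVG}, with a larger range for $\sigma$. By 2) and 3), $F(x,0,s)=0$ and the functions $F(x,\cdot,0)$, $F(x,\cdot,1)$ are $\ell$-Lipschitz. Hence $F(\cdot,\cdot,0)$ is jointly continuous, and $\e F(x,M/\e,0)$ increases, as $\e\downarrow0$, to the recession function $F_\infty(x,M)$. In the upper bound we need, at the points $z$ of the crack,
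\begin{equation}\label{eq:C}
\limsup_{\e\to0}\ \e F(z+\e y,M/\e,0)\le F_\infty(z,M)\qquad\text{for all }y\in\R^n,\ M\in\Ms .
\end{equation}

\begin{remark}\label{rem:C}
Since $\e F(x,M/\e,0)\le F_\infty(x,M)$, condition \eqref{eq:C} holds whenever $F_\infty$ is upper semicontinuous in $x$. This is the case if the continuity in 1) has the form $|F(x,M,0)-F(x',M,0)|\le\omega(|x-x'|)(1+|M|)$, and in particular under the Lipschitz condition of \cite[Section 5]{CVG}. In \cite{CVG}, upper semicontinuity is needed to apply the theorem of \cite{CT}, and a limit of the form \eqref{eq:C} is taken in Step three of the proof of Proposition 4.4.
\end{remark}

\subsection{Main Theorems}
Let $\F(u,v)=\Phi(u)$ if $u\in SBD^2(\Om)$ and $v=1$ a.e., and $\F(u,v)=+\infty$ otherwise. The next two statements correspond to \cite[Theorems 2.5 and 2.6]{CVG}.

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass} hold.
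\begin{itemize}
\item[a)] If $(u_\e,v_\e)\to(u,v)$ in $L^1$, then $\liminf_{\e\to0}\F_\e(u_\e,v_\e)\ge\F(u,v)$.
\item[b)] Let $u\in SBD^2(\Om)\cap L^\infty(\Om;\R^n)$, and let \eqref{eq:C} hold at $\Hn$-a.e.\ $z\in J_u$. Then there are, for all small $\e$, pairs $(u_\e,v_\e)\in C^\infty(\overline\Om;\R^n)\times V_\e$ with $\|u_\e\|_\infty\le\|u\|_\infty$ such that
\[
(u_\e,v_\e)\to(u,1)\ \text{ in }L^2,\qquad \F_\e(u_\e,v_\e)\to\F(u,1).
\]
\end{itemize}
In particular, if \eqref{eq:C} holds in $\Om$, the $\Gamma$-limit of $\F_\e$ in $L^1$ equals $\F$ at every $(u,v)$ with $u$ bounded.
\end{theorem}

\begin{theorem}\label{thm:comp}
Let Assumption \ref{ass} hold, and let $\|u_\e\|_{L^1}+\F_\e(u_\e,v_\e)$ be bounded from above as $\e\to0$. Then there is $u\in SBD^2(\Om)$ such that, along a subsequence, $(u_\e,v_\e)\to(u,1)$ in $L^1$, $Eu_\e\wsto Eu$, and $e(u_\e)\one_{\{v_\e\ge\lambda\}}\wto e(u)$ in $L^2$ for every $\lambda\in(0,1)$.
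\end{theorem}

Part a) is proved in Section \ref{sec:inf}, part b) in Section \ref{sec:sup}, and Theorem \ref{thm:comp} in Section \ref{sec:comp}.

\section{Liminf inequality}\label{sec:inf}

We begin by absorbing the negative part of $F$. For $(u,v)\in H^1(\Om;\R^n)\times V_\e$ write $W=vQ(e(u))+\psi(v)/\e$. For every $\lambda\in(0,1)$, since $v>\alpha\e$,
\begin{equation}\label{eq:amgm}
W\ge2\sqrt{\alpha\psi(\lambda)Q(e(u))}\ \text{ on }\{v<\lambda\},\qquad
W\ge\lambda\kappa^{-1}|e(u)|^2\ \text{ on }\{v\ge\lambda\}.
\end{equation}

\begin{proposition}\label{prop:coer}
There is $C$, independent of $\e,u,v$, such that
\[
\int_\Om\big(W+|e(u)|\big)\dd x\le C\big(\F_\e(u,v)+C\big).
\]
\end{proposition}

\begin{proof}
Choose $\lambda,\beta\in(0,1)$ with $\sigma\le2\beta\sqrt{\alpha\psi(\lambda)/\kappa}$. By \eqref{eq:amgm} and Young's inequality, $\sigma|e(u)|\le\beta W+C$ in $\Om$. Therefore $W+F\ge(1-\beta)W-C$, and both bounds follow.
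\end{proof}

From now on $\e_j\to0$, $\lambda\in(0,1)$ and $b_\lambda:=2\int_\lambda^1\psi$. We first look at one line.

\begin{lemma}\label{lem:1d}
Let $I\subset\R$ be open and bounded, let $w_j\in H^1(I)$ converge to $w$ in $L^1(I)$, and let $v_j\in W^{1,\infty}(I;[0,1])$ satisfy $|v_j'|\le1/\e_j$ and
\[
\sup_j\int_I\Big(v_j|w_j'|^2+\frac{\psi(v_j)}{\e_j}\Big)\dd t<\infty .
\]
Then there is a finite set $S\subset I$ such that the distributional derivative $w'$ of $w$ in $I\setminus S$ belongs to $L^2$ and, along a subsequence,
\[
w_j'\one_{\{v_j\ge\lambda\}}\wto w'\ \text{ in }L^2(I),\qquad
m_j:=\frac{\psi(v_j)}{\e_j}\one_{\{v_j\ge\lambda\}}\mathcal L^1\wsto m\ge b_\lambda\sum_{t\in S}\delta_t .
\]
\end{lemma}

\begin{proof}
Extract a subsequence with $m_j\wsto m$, and let $S$ be the finite set $\{t\in I:m(\{t\})\ge b_\lambda\}$. Suppose that $t_j\to t\in I$ and $v_j(t_j)<\lambda$ for infinitely many $j$. Since $v_j\to1$ in measure, for every small $r>0$ there are points $t_j^-<t_j<t_j^+$ in $[t-r,t+r]$ with $v_j(t_j^\pm)\to1$. If $\Psi(s)=\int_\lambda^{\max\{s,\lambda\}}\psi$, then $|(\Psi\circ v_j)'|\mathcal L^1\le m_j$. Hence
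\[
m([t-r,t+r])\ge\limsup_jm_j([t-r,t+r])\ge2\Psi(1)=b_\lambda,
\]
and $t\in S$. So, on each compact subset of $I\setminus S$, we have $v_j\ge\lambda$ for large $j$. The sequence $w_j'\one_{\{v_j\ge\lambda\}}$ thus converges to $w'$ in the sense of distributions in $I\setminus S$, and it is bounded in $L^2(I)$.
\end{proof}

\begin{proposition}\label{prop:slice}
Let $u_j\to u$ in $L^1$ and $\sup_j\F_{\e_j}(u_j,v_j)<\infty$. Then $v_j\to1$ in $L^1$, $u\in SBD^2(\Om)$ and $Eu_j\wsto Eu$. Moreover, for every $\lambda\in(0,1)$ and with $D_j=\{v_j<\lambda\}$,
\begin{equation}\label{eq:slice}
g_j:=e(u_j)\one_{\Om\setminus D_j}\wto e(u)\ \text{ in }L^2,\qquad
\liminf_j\int_{\Om\setminus D_j}\frac{\psi(v_j)}{\e_j}\dd x\ge b_\lambda\Hn(J_u).
\end{equation}
\end{proposition}

\begin{proof}
By Proposition \ref{prop:coer}, $e(u_j)$ and the densities $W_j$ are bounded in $L^1$. So $v_j\to1$ in $L^1$, $u\in BD(\Om)$, $Eu_j\wsto Eu$, and $g_j$ is bounded in $L^2$. Put $\mu_j=\e_j^{-1}\psi(v_j)\one_{\Om\setminus D_j}$. It suffices to show that every subsequence has a further one satisfying \eqref{eq:slice}. We may therefore assume that $g_j\wto g$ in $L^2$, $\mu_j\Ln\wsto\mu$ and $\sum_j\|u_j-u\|_{L^1}<\infty$. The last property ensures that, in each direction, almost all slices converge in $L^1$.

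Fix $|\xi|=1$, $\eta>0$ and $\varphi,\chi\in C_c(\Om)$ with $\chi\ge0$. For $y\in\xi^\perp$, let $L_j(y)$ be the integral on $\Om\cap(y+\R\xi)$ of
\[
\varphi\,g_j\xi\cdot\xi+\chi\mu_j+\eta W_j .
\]
By \eqref{eq:amgm} this integrand is at least $\frac\eta2W_j-C\varphi^2$, with $C$ independent of $j$. Thus Fatou's lemma applies to $L_j$, and $\liminf_jL_j(y)<\infty$ for a.e.\ $y$. For a.e.\ such $y$, apply Lemma \ref{lem:1d} to the slices, along a subsequence that realizes the lower limit. We find that $u_y^\xi\in SBV$, with jumps contained in $S$, and that
\[
\liminf_jL_j(y)\ge\int\varphi(y+t\xi)\,(u^\xi_y)'(t)\dd t+b_\lambda\sum_{t\in J_{u^\xi_y}}\chi(y+t\xi).
\]
By (P2), $E^cu=0$. Integrate in $y$, use Fatou's lemma, (P1) and (P2), and then let $\eta\to0$:
\begin{equation}\label{eq:fatou}
\int_\Om\varphi\,e(u)\xi\cdot\xi\dd x+b_\lambda\int_{J_u^\xi}\chi|\nu\cdot\xi|\dd\Hn\le\int_\Om\varphi\,g\xi\cdot\xi\dd x+\int_\Om\chi\dd\mu .
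\end{equation}

Taking $\chi=0$, with $\varphi$ and $\xi$ arbitrary, gives $e(u)=g\in L^2$. Taking $\varphi=0$ gives $\mu\ge b_\lambda|\nu\cdot\xi|\,\Hn\llcorner J_u^\xi$. Choose a dense sequence of directions $\xi_i$ with $\Hn(J_u\setminus J_u^{\xi_i})=0$. For any $c<1$ we can split $J_u$ into Borel sets $E_i$ on which $|\nu\cdot\xi_i|\ge c$, so that $\mu(\Om)\ge c\,b_\lambda\Hn(J_u)$. Hence $b_\lambda\Hn(J_u)\le\mu(\Om)\le\liminf_j\int_\Om\mu_j<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} a)]
We may consider a sequence $(u_j,v_j)$ of bounded energy along which the lower limit is attained. Fix $\lambda$ and apply Proposition \ref{prop:slice}.

\step{one}{the undamaged region}
We have $\sqrt{v_j}\,g_j\wto e(u)$ in $L^2$, and
\[
\int_\Om|F(x,g_j,v_j)-F(x,g_j,1)|\dd x\le\|\omega(1-v_j)\|_{L^2}\|g_j\|_{L^2}\to0 .
\]
Convex continuous functionals on $L^2$ are weakly lower semicontinuous. Hence, by \eqref{eq:slice},
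\begin{equation}\label{eq:out}
\liminf_j\int_{\Om\setminus D_j}\big[W_j+F(x,e(u_j),v_j)\big]\dd x\ge\int_\Om\big[Q(e(u))+F(x,e(u),1)\big]\dd x+b_\lambda\Hn(J_u).
\end{equation}

\step{two}{the damaged region}
Let $G(x,M)=a\sqrt{Q(M)}+F(x,M,0)$. This function is continuous, nonnegative and convex in $M$, and $G(x,0)=0$. By \eqref{eq:amgm} and item 4) of Assumption \ref{ass},
\begin{equation}\label{eq:in}
W_j+F(x,e(u_j),v_j)\ge G(x,e(u_j))-c_\lambda|e(u_j)|\quad\text{on }D_j,
\end{equation}
where $c_\lambda=2\sqrt{\alpha\kappa}\,(\sqrt{\psi(0)}-\sqrt{\psi(\lambda)})+\omega(\lambda)$ tends to $0$ with $\lambda$. Define
\[
\hat G(x,M,s)=\sup_{r>0}\ (s+r)\,G\Big(x,\frac M{s+r}\Big)\quad\text{for }s\ge0,
\]
and $\hat G=+\infty$ for $s<0$. Then $\hat G$ is lower semicontinuous, and convex and positively $1$-homogeneous in $(M,s)$. The supremum is the limit as $r\downarrow0$, so $\hat G(x,M,1)=G(x,M)$ and $\hat G(x,M,0)=a\sqrt{Q(M)}+F_\infty(x,M)$.

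Now $e(u_j)\one_{D_j}=e(u_j)-g_j$ and $|D_j|\to0$. Therefore
\[
(e(u_j),1)\,\one_{D_j}\Ln\wsto(M_u,0)\,\Hn\llcorner J_u ,
\]
and (P4) gives
\begin{equation}\label{eq:resh}
\liminf_j\int_{D_j}G(x,e(u_j))\dd x\ge\int_{J_u}\big[a\sqrt{Q(M_u)}+F_\infty(z,M_u)\big]\dd\Hn .
\end{equation}
Combine \eqref{eq:out}, \eqref{eq:in} and \eqref{eq:resh}, recall that $e(u_j)$ is bounded in $L^1$, and let $\lambda\to0$.
\end{proof}

\section{Limsup inequality}\label{sec:sup}

In this section $u$ is as in Theorem \ref{thm:main} b). We fix a Borel representative with $|u|\le\|u\|_\infty$ everywhere, and set $u$ and $e(u)$ equal to zero outside $\Om$. For $h>0$ let
\[
\Om_h=\{x\in\Om:\dist(x,\partial\Om)>2\sqrt n\,h\}.
\]

\subsection{Interpolation on a translated grid}
The part of $J_u$ outside a large compact set $K$ may be dense in $\Om$. Interpolation confines its effect to a few cells.

\begin{proposition}\label{prop:grid}
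Let $K\subset J_u$ be compact. For every $h>0$ there are a Lipschitz map $w_h:\R^n\to\R^n$ with $\|w_h\|_\infty\le\|u\|_\infty$ and a finite set $P_h\subset\R^n$ such that
\begin{itemize}
\item[(i)] $\#P_h\le Ch^{1-n}\Hn(J_u\setminus K)$;
\item[(ii)] $\int_{\Om_h}|w_h-u|\dd x\le Ch\,|Eu|(\Om)$;
\item[(iii)] $e(w_h)\one_{A_h}\to e(u)$ in $L^2(\Om)$ as $h\to0$, where $A_h=\{x\in\Om_h:\dist(x,K\cup P_h)>\sqrt n\,h\}$.
\end{itemize}
The constant $C$ depends only on $n$.
\end{proposition}

\begin{proof}
For $\tau\in[0,1)^n$, cut each cube of the grid $h(\tau+\Z^n)$ into $n!$ simplices in the standard (Freudenthal) way. The simplices have diameter $\sqrt n\,h$, and their edges have the form $[p,p+h\xi]$ with $p$ a node and $\xi\in\Xi:=\{0,1\}^n\setminus\{0\}$. Let $w$ be the continuous piecewise affine function equal to $u$ at the nodes. Let $P$ be the set of nodes $p$ such that $[p,p+h\xi]$ meets $J_u\setminus K$ for some $\xi\in\Xi$. We denote by $\langle\cdot\rangle$ the mean over $\tau$, so that for $f\ge0$
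\begin{equation}\label{eq:mean}
\Big\langle\sum_{p\text{ node}}f(p)\Big\rangle=h^{-n}\int_{\R^n}f\dd x .
\end{equation}
We estimate three nonnegative quantities in the mean. By Markov's inequality, there is then a $\tau$ for which each is at most four times its mean, and this $\tau$ defines $w_h$ and $P_h$.

(i) By (P1), the points $p\in\R^n$ for which $[p,p+h\xi]$ meets $J_u\setminus K$ form a set of measure at most $h|\xi|\,\Hn(J_u\setminus K)$. Now use \eqref{eq:mean}.

(ii) Interpolation preserves affine maps. So, for $q$ affine,
\[
\big\langle|w(x)-q(x)|\big\rangle\le\Big\langle\sum_{|p-x|\le\sqrt nh}|u(p)-q(p)|\Big\rangle=h^{-n}\int_{B(x,\sqrt nh)}|u-q|\dd x'.
\]
Cover $\Om_h$ by balls $B_i$ of radius $h$ with $h$-separated centers in $\Om_h$. The concentric balls $B_i'$ of radius $2\sqrt n\,h$ lie in $\Om$ and have bounded overlap. With $q$ given by (P3) on $B_i'$, we get
\[
\Big\langle\int_{B_i}|w-u|\dd x\Big\rangle\le C\int_{B_i'}|u-q|\dd x\le Ch\,|Eu|(B_i'),
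\]
and we sum over $i$.

(iii) Let $x\in A_h$ be interior to a simplex. This simplex lies in $\Om$, does not meet $K$ and has no vertex in $P$, so its edges avoid $J_u$. By (P2), for a.e.\ $\tau$, each of these edges $[p,p+h\xi]$ satisfies
\[
e(w)(x)\xi\cdot\xi=\frac{u(p+h\xi)-u(p)}h\cdot\xi=\int_0^1e(u)(p+th\xi)\xi\cdot\xi\dd t .
\]
By polarization, a symmetric matrix $M$ is determined by the numbers $M\xi\cdot\xi$, as $\xi$ runs over the edges of a simplex. Only finitely many shapes occur, so
\[
|e(w)(x)-e(u)(x)|^2\le C\sum_{\xi\in\Xi}\ \sum_{|p-x|\le\sqrt nh}\int_0^1|e(u)(p+th\xi)-e(u)(x)|^2\dd t .
\]
By \eqref{eq:mean}, the integral over $x\in\Om$ of the right-hand side has mean at most
\[
C\int_{|y|\le2\sqrt n}\|e(u)(\cdot+hy)-e(u)\|_{L^2(\R^n)}^2\dd y,
\]
which tends to $0$ with $h$. Finally, $|\Om\setminus A_h|\to0$ by (i) and because $K$ is a compact null set.
\end{proof}

\subsection{Recovery sequence for $u\in SBD^2(\Om)\cap L^\infty(\Om;\R^n)$}
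Fix $\delta\in(0,1/3)$ and a smooth radial probability density $\rho$ supported in $B(0,\delta)$. Let $\bar\rho(s)=\int_{\R^{n-1}}\rho(y',s)\dd y'$ be its marginal. Fix also $X\in C_c^\infty(\Om;\R^n)$, which will prescribe the width of the damaged layer, and define on $J_u$ the bounded function
\begin{equation}\label{eq:phiX}
\phi_X=\alpha Q(M_u)\min\Big\{\|\bar\rho\|_\infty,\frac1{|X\cdot\nu|}\Big\}+\psi(0)\big(|X\cdot\nu|+4\delta\big)+b+F_\infty(\cdot,M_u).
\end{equation}

\begin{proposition}\label{prop:rec}
For every $\gamma\in(0,\delta/\sqrt n)$ there are pairs $(u_\e,v_\e)\in C^\infty(\overline\Om;\R^n)\times V_\e$, converging to $(u,1)$ in $L^2$, such that $\|u_\e\|_\infty\le\|u\|_\infty$ and
\[
\limsup_{\e\to0}\F_\e(u_\e,v_\e)\le\int_\Om\big[Q(e(u))+F(x,e(u),1)\big]\dd x+\int_{J_u}\phi_X\dd\Hn+C\gamma ,
\]
with $C$ independent of $\gamma$.
\end{proposition}

\begin{proof}
Constants $C$ may depend on the data and on $u,\rho,X$, but not on $\gamma$, $\e$ or the set $K$ below. The symbols $o(1)$ and $O(\e)$ refer to $\e\to0$ with everything else fixed, and $\e$ is always small.

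\step{one}{the construction}
By (P1) and inner regularity there is a finite union $K$ of disjoint compact sets $K_i\subset J_u$ such that $\Hn(J_u\setminus K)\le\gamma^n$, with the following properties. Each $K_i$ lies in the graph $\Gamma_i$, in a direction $\xi_i$, of a $1$-Lipschitz $C^1$ function on an open ball of $\xi_i^\perp$, and $\nu$ is normal to $\Gamma_i$ on $K_i$. Take $w_h$ and $P_h$ from Proposition \ref{prop:grid}, with
\[
h=\gamma\e .
\]

Since $\partial\Om$ is Lipschitz, there is $Y\in C_c^\infty(\R^n;\R^n)$ such that $B(x+\e Y(x),\e)\subset\Om$ for all $x\in\Om$ (Lemma \ref{lem:Y}). Define
\begin{gather*}
\Sigma_\e(x)=\{x+\e Y(x)+t\e X(x):0\le t\le1\},\\
k(x,y)=\int_0^1\rho\big(y-Y(x)-tX(x)\big)\dd t,\qquad T_\e f(x)=\int_{\R^n}k(x,y)f(x+\e y)\dd y .
\end{gather*}
Thus $T_\e f(x)$ is an average of $f$ over the $\delta\e$-neighborhood of the segment $\Sigma_\e(x)$. For $x\in\Om$ this neighborhood lies in $\Om_h$. This is clear on the support of $X$, and elsewhere it follows from $(1-\delta)\e>2\sqrt n\,h$.

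Let $L$ be the sum of the Lipschitz constants of $X$ and $Y$. For a compact set $Z$ put
\[
v_\e^Z(x)=\min\Big\{1,\ (\alpha+\e)\e+\frac{\big(\dist(\Sigma_\e(x),Z)-2\delta\e\big)^+}{\e(1+L\e)}\Big\},
\]
with $v_\e^\emptyset=1$. The distance in this formula is $(1+L\e)$-Lipschitz in $x$, so $v^Z_\e\in V_\e$. The required pair is
\[
u_\e=T_\e w_h,\qquad v_\e=v_\e^{K\cup P_h}=\min\{v_\e^K,v_\e^{P_h}\}.
\]
Clearly $u_\e$ is smooth and $\|u_\e\|_\infty\le\|u\|_\infty$. We denote the fully damaged region by
\[
D_\e=\{x\in\Om:\dist(\Sigma_\e(x),K\cup P_h)\le2\delta\e\}.
\]

Let $R=\|X\|_\infty+\|Y\|_\infty+3$. Then $v_\e^Z(x)=1$ when $\dist(x,Z)\ge R\e$. Let $N_\e$ be the $R\e$-neighborhood of $P_h$. The $R\e$-neighborhood of $K$ is contained in the disjoint union
\[
U_\e=\bigcup_i\big\{z+\e t\xi_i:\ z\in\Gamma_i,\ \dist(z,K_i)<2R\e,\ |t|<2R\big\}\subset\Om .
\]
Using Proposition \ref{prop:grid} (i), we obtain
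\begin{equation}\label{eq:vol}
D_\e\subset\{v_\e<1\}\subset U_\e\cup N_\e,\qquad|U_\e|=O(\e),\qquad|N_\e|\le C\gamma^n(\gamma\e)^{1-n}\e^n=C\gamma\e .
\end{equation}
In particular $v_\e\to1$ in $L^2$.

\step{two}{the energy outside $D_\e$}
If $f_\e\to f$ in $L^2(\R^n)$, and $\tilde k(x,y)$ is bounded and vanishes for $|y|>R$, then Minkowski's inequality and the continuity of translations give
\begin{equation}\label{eq:conv}
\int\tilde k(x,y)f_\e(x+\e y)\dd y\to f(x)\int\tilde k(x,y)\dd y\quad\text{in }L^2(\Om).
\end{equation}
By Proposition \ref{prop:grid} (ii) and boundedness, $w_h\one_{\Om_h}\to u$ in $L^2$. Hence $u_\e\to u$ in $L^2$. Next,
\[
\nabla u_\e(x)=T_\e(\nabla w_h)(x)+\int w_h(x+\e y)\otimes\nabla_xk(x,y)\dd y .
\]
The last term tends to $0$ in $L^2(\Om)$ by \eqref{eq:conv}, because $\int\nabla_xk\dd y=0$. If $x\notin D_\e$, the average $T_\e$ only involves points of $A_h$, since $\delta\e>\sqrt n\,h$. So Proposition \ref{prop:grid} (iii), \eqref{eq:conv} and $|D_\e|\to0$ yield
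\[
g_\e:=e(u_\e)\one_{\Om\setminus D_\e}\to e(u)\quad\text{in }L^2(\Om).
\]
As $v_\e=1$ outside a set of vanishing measure, it follows that
\begin{equation}\label{eq:bulk}
\int_{\Om\setminus D_\e}\big[v_\e Q(e(u_\e))+F(x,e(u_\e),v_\e)\big]\dd x\to\int_\Om\big[Q(e(u))+F(x,e(u),1)\big]\dd x .
\end{equation}

\step{three}{removal of the grid from the remaining energy}
For bounded $f$, differentiating the kernel gives
\begin{equation}\label{eq:grad}
\e\nabla T_\e f(x)=\int f(x+\e y)\otimes(\e\nabla_x-\nabla_y)k(x,y)\dd y .
\end{equation}
Thus $\|\e\nabla T_\e f\|_{L^p(\Om)}\le C\|f\|_{L^p(\Om_h)}$ for $p=1,\infty$. The matrix fields
\[
M_\e=\e\,e(u_\e)\one_{D_\e},\qquad\bar M_\e=\e\,e(T_\e u)
\]
are therefore bounded by $C$. Since $M_\e-\bar M_\e=\e\,e(T_\e(w_h-u))-\e g_\e$, Proposition \ref{prop:grid} (ii) gives
\begin{equation}\label{eq:MM}
\frac1\e\int_{U_\e}|M_\e-\bar M_\e|\dd x\le\frac{Ch}\e+|U_\e|^{1/2}\|g_\e\|_{L^2}\le C\gamma+o(1).
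\end{equation}

Put $H_\e(x,M)=\alpha Q(M)+\e F(x,M/\e,0)$. This function vanishes at $M=0$ and is Lipschitz in $M$ on bounded sets, uniformly in $x$ and $\e$. On $D_\e$ we have $v_\e=(\alpha+\e)\e$, so by item 4) of Assumption \ref{ass}
\[
v_\e Q(e(u_\e))+F(x,e(u_\e),v_\e)=\frac{H_\e(x,M_\e)+o(1)}\e\quad\text{uniformly on }D_\e .
\]
As $|D_\e|=O(\e)$, the part of $\F_\e(u_\e,v_\e)$ not counted in \eqref{eq:bulk} equals the left-hand side of
\begin{equation}\label{eq:rest}
\frac1\e\int_\Om\big[\psi(v_\e)+H_\e(x,M_\e)\big]\dd x+o(1)\le\frac1\e\int_{U_\e}\Theta_\e\dd x+C\gamma+o(1),
\end{equation}
where $\Theta_\e:=\psi(v_\e^K)+H_\e(x,\bar M_\e)$. To check the inequality, note that both integrands are bounded by $C$, that the first vanishes outside $U_\e\cup N_\e$, and that $v_\e=v_\e^K$ outside $N_\e$; then use \eqref{eq:vol} and \eqref{eq:MM}.

\step{four}{the limit near $K$}
Let $z\in K_i$ satisfy \eqref{eq:C}, and let $X,Y,\nu,M_u$ be evaluated at $z$. Fix $y_0\in\R^n$ and put $x_\e=z+\e y_0$ and $s=y_0\cdot\nu$. Define
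\[
I_z=\{-(Y+tX)\cdot\nu:0\le t\le1\},\qquad p_z(s)=\int_0^1\bar\rho\big(s+(Y+tX)\cdot\nu\big)\dd t .
\]
Then $I_z$ is an interval of length $|X\cdot\nu|$, and $p_z$ is a probability density bounded by the minimum in \eqref{eq:phiX}.

Near $z$ the set $K$ lies in $\Gamma_i$, whose normal at $z$ is $\nu$. Hence
\[
\liminf_{\e\to0}\ \e^{-1}\dist(\Sigma_\e(x_\e),K)\ge\dist(s,I_z).
\]
By the definition of $J_u$, the functions $u(z+\e\,\cdot)$ converge in $L^1_{loc}$ to a step function $u_z$. So \eqref{eq:grad} and an integration by parts give
\[
\e\nabla T_\e u(x_\e)\to-\int u_z(y_0+y)\otimes\nabla_yk(z,y)\dd y=[u]\otimes\nu\int_{\{y\cdot\nu=-s\}}k(z,y)\dd\Hn(y).
\]
The last integral is $p_z(s)$, so $\bar M_\e(x_\e)\to p_z(s)M_u$. By \eqref{eq:C} and the Lipschitz continuity of $H_\e$, we conclude that $\limsup_\e\Theta_\e(z+\e y_0)\le\Theta(z,y_0\cdot\nu)$, where
\[
\Theta(z,s)=\psi\big(\min\{1,(\dist(s,I_z)-2\delta)^+\}\big)+\alpha p_z(s)^2Q(M_u)+p_z(s)F_\infty(z,M_u).
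\]
This function vanishes for $|s|\ge R$. Its first term has integral $\psi(0)(|X\cdot\nu|+4\delta)+b$, and $\int p_z^2\le\sup p_z$. Therefore $\int_\R\Theta(z,s)\dd s\le\phi_X(z)$.

On the $i$-th piece of $U_\e$ use the coordinates $x=z+\e t\xi_i$. The Jacobian is $\e|\xi_i\cdot\nu_{\Gamma_i}(z)|$, and $|\xi_i\cdot\nu_{\Gamma_i}|\ge1/\sqrt2$. Each $z\in\Gamma_i\setminus K_i$ leaves the domain of integration for small $\e$, because $K_i$ is compact. Since $|\Theta_\e|\le C$, Fatou's lemma gives
\[
\limsup_{\e\to0}\frac1\e\int_{U_\e}\Theta_\e\dd x\le\sum_i\int_{K_i}\int_{-2R}^{2R}\Theta(z,t\,\xi_i\cdot\nu)\,|\xi_i\cdot\nu|\dd t\dd\Hn(z)\le\int_K\phi_X\dd\Hn .
\]
The last integral is at most $\int_{J_u}\phi_X\dd\Hn+C\gamma^n$. With \eqref{eq:bulk} and \eqref{eq:rest}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} b)]
The function $\theta=\sqrt{\alpha Q(M_u)/\psi(0)}$ is positive and bounded on $J_u$, and
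\[
\frac{\alpha Q(M_u)}\theta+\psi(0)\,\theta=a\sqrt{Q(M_u)} .
\]
Since $\Hn\llcorner J_u$ is a finite measure, there are uniformly bounded fields $X_m\in C_c^\infty(\Om;\R^n)$ converging to $\theta\nu$ $\Hn$-a.e.\ on $J_u$. For fixed $\delta$ and $\rho$, dominated convergence gives
\[
\lim_m\int_{J_u}\phi_{X_m}\dd\Hn\le\int_{J_u}\big[a\sqrt{Q(M_u)}+b+F_\infty(z,M_u)\big]\dd\Hn+4\delta\psi(0)\Hn(J_u).
\]
Choosing first $\delta$, then $m$, then $\gamma$, we obtain from Proposition \ref{prop:rec} families converging to $(u,1)$ in $L^2$ whose upper limit of energy exceeds $\Phi(u)$ by as little as we wish. A diagonal argument gives one with $\limsup_\e\F_\e(u_\e,v_\e)\le\Phi(u)$. By part a), its energy converges to $\Phi(u)$.
\end{proof}

\section{Compactness result}\label{sec:comp}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
By Proposition \ref{prop:coer}, $u_\e$ is bounded in $BD(\Om)$. By (P3), a subsequence converges in $L^1$. Proposition \ref{prop:slice} gives all the other assertions along this subsequence.
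\end{proof}

\section{Appendix}

\subsection{An inward vector field}

\begin{lemma}\label{lem:Y}
There is $Y\in C_c^\infty(\R^n;\R^n)$ such that $B(x+\e Y(x),\e)\subset\Om$ for all $x\in\Om$ and all small $\e$.
\end{lemma}

\begin{proof}
Since $\partial\Om$ is Lipschitz, there are finitely many open sets $O_i$ covering $\overline\Om$, vectors $y_i$, and $t_0>0$ such that $x+t(y_i+\zeta)\in\Om$ whenever $x\in O_i\cap\Om$, $|\zeta|\le1$ and $0\le t\le t_0$. Take $\varphi_i\in C_c^\infty(O_i;[0,1])$ with $\sum_i\varphi_i=1$ on $\overline\Om$, and set $Y=\sum_i\varphi_iy_i$. The point $x+\e(Y(x)+\zeta)$ is reached from $x$ by the successive steps $\e\varphi_i(x)(y_i+\zeta)$. For $\e$ small, uniformly in $x$, the $i$-th step starts in $O_i$ whenever $\varphi_i(x)>0$. So no step leaves $\Om$.
\end{proof}

\subsection{Pointwise continuity of $F$ is not enough}

\begin{proposition}\label{prop:example}
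Let $\Om=(-1,1)^n$, $u=e_n\one_{\{x_n>0\}}$, and
\[
F(x,M,s)=\big(|M|-|x_n|^{-1/2}\big)^+\ \text{ if }x_n\ne0,\qquad F(x,M,s)=0\ \text{ if }x_n=0 .
\]
Then $F$ satisfies items 1)--4) of Assumption \ref{ass} with $\sigma$ arbitrarily small, hence also \cite[Assumption 2.1]{CVG}. However, whenever $\e_j\to0$ and $(u_j,v_j)\to(u,1)$ in $L^1$,
\[
\liminf_j\F_{\e_j}(u_j,v_j)\ge\Phi(u)+2^{n-1}.
\]
\end{proposition}

\begin{proof}
For fixed $M$, the function $F$ vanishes near $\{x_n=0\}$, so it is continuous in $x$. It is convex in $M$ and independent of $s$, and $0\le F\le|M|$. On $J_u=\Om\cap\{x_n=0\}$ we have $F_\infty=0$, and $e(u)=0$ in $\Om$. Thus $\Phi(u)$ has the same value as for the zero potential, and Theorem \ref{thm:main} a) for that potential gives $\liminf_j\int_\Om W_j\dd x\ge\Phi(u)$. On the other hand, for $0<r<1$,
\[
\int_\Om F(x,e(u_j),v_j)\dd x\ge\int_{\Om\cap\{|x_n|<r\}}|e(u_j)|\dd x-2^{n+1}\sqrt r .
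\]
The lower limit of the last integral is at least $|Eu|(\Om\cap\{|x_n|<r\})=2^{n-1}$. Let $r\to0$.
\end{proof}

\end{document}
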